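\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\apm}{\alpha'}
\newcommand{\bh}{\beta_{\rm H}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\centerline{\large\bf Self Gravitating Strings with Angular Momentum}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the size and entropy of a highly excited, self gravitating string in four spacetime dimensions at fixed angular momentum $J$, with no mean field approximation and no expansion in the rotation. For a single string at level $N$ and coupling $g$ there are three phases, separated by first order transitions. The Horowitz--Polchinski string star dominates only below $J_1\sim g^{-4/3}$. At $J_1$ it puts out a long rotating arm and its moment of inertia triples. At $J_2\sim g^4N^2$ the star, which still holds about half the mass, unwinds into a free string. A string that keeps the angular momentum typical of zero coupling lies in the middle phase, and its rms size falls as $1/g$ rather than $1/g^2$. These results follow from a sharp estimate, which we prove, for the size distribution of a random walk with Newtonian self attraction.
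\end{abstract}

\section{Introduction}

A black hole whose horizon shrinks to the string scale is believed to become a highly excited string with the same mass, charge and angular momentum~\cite{corr}. Horowitz and Polchinski~\cite{hp} examined this from the string side, following one string at level $N\gg1$ as the coupling $g$ is raised. In three spatial dimensions the string keeps its random walk size $N^{1/4}\apm^{1/2}$ up to $g_o\sim N^{-3/8}$. It then contracts as
\begin{equation}
\ell\sim\frac{\apm^{1/2}}{g^2N^{1/2}}\ ,\label{hpsize}
\end{equation}
and reaches the string scale at $g_c\sim N^{-1/4}$. The contracted state is now called a string star. It has been studied further in~\cite{dv,km,cmw}.

Eq.~(\ref{hpsize}) is an average over all angular momenta, whereas an isolated string keeps the angular momentum it started with. In this paper we determine the size at fixed $J$.

Free rotating strings are well understood. Their entropy was found in~\cite{rs} and their size in~\cite{cept2}. \v Ceplak, Emparan, Puhm and Toma\v sevi\'c~\cite{cept1} proposed that rapidly spinning strings correspond to black holes with strings attached, but did not include the self gravity of the string. A spinning heterotic condensate was constructed in~\cite{sz}. The closest work is that of Seitz and Urbach~\cite{su}, who found a rotating string star in perturbation theory in an imaginary angular velocity (see also~\cite{urb}). As they point out, a real angular velocity makes the effective potential unbounded below. We avoid this by fixing $J$ and the mass. The states that then dominate, except at very small $J$, do not appear at any order of the perturbation theory.

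Let $I$ be the moment of inertia and $M$ the mass, so that $\ell_\parallel=(I/M)^{1/2}$ is the rms size in the plane of rotation. For $g_o\ll g\ll g_c$ and $J\ll N$ we find
\begin{equation}
\frac{\ell_\parallel}{\apm^{1/2}}\sim
\begin{cases}
g^{-2}N^{-1/2}\ , & J<J_1\sim g^{-4/3}\ ,\\
g^{-1}N^{-1/2}J^{3/4}\ , & J_1<J<J_2\sim g^4N^2\ ,\\
J^{1/2}\ , & J>J_2\ .
\end{cases}\label{main}
\end{equation}
All coefficients are given in section three.

The origin of the three cases is simple. Spinning the star rigidly costs entropy of order $g^4N^{1/2}J^2$. Pulling out a folded arm and letting it carry the angular momentum costs $g^2(NJ)^{1/2}$, which is less once $J$ exceeds $g^{-4/3}$. At the transition $I$ jumps by a factor of exactly three. As $J$ grows the arm uses up more of the string. When the star is down to about $51\%$ of the mass it disappears abruptly, and a free rotating string remains.

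This changes the outcome of the thought experiment of~\cite{hp}. A typical free string has $J\sim N^{1/2}$, and this lies between $J_1$ and $J_2$ as soon as $g\gg g_o$. Nearly all the mass still contracts according to (\ref{hpsize}), so the leading entropy is unaffected. But a fraction of order $(g_o/g)^2$ stays in an arm of length $2(\apm J)^{1/2}$, which is as long as the original random walk. The rms size is therefore
\begin{equation}
\ell_\parallel\sim\frac{\apm^{1/2}}{g\,N^{1/8}}\ ,\label{typical}
\end{equation}
the geometric mean of (\ref{hpsize}) and the random walk size. If we extrapolate to $g_c$ we get $J_1\sim N^{1/3}$. This suggests that arms matter well below the spins $J\gtrsim N^{1/2}$ at which the hybrids of~\cite{cept1} were proposed.

Similar effects are known elsewhere. A collapsed polymer pulled by its ends forms a globule with a tail~\cite{hz}. Time averages of a confined diffusion can be dominated by a single long excursion, with a first order transition to that regime~\cite{anom}. In our problem the confining potential is made by the walk itself, and is depleted as the arm grows.

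Our starting point is the effective theory of~\cite{hp}, which reduces the string to a Brownian loop with Newtonian self attraction. That reduction is a physical argument. Given the loop model, the statements about the entropy and the moment of inertia are proved. The shapes we describe are those of configurations that saturate the bounds.

In the next section we set up the random walk at fixed $J$ and check it against the free string. In section three we add gravity, state the size distribution, and derive the three phases. The size distribution is proved in the appendix.

\section{Highly Excited Rotating Strings}

Consider a closed bosonic or type II string with three noncompact spatial dimensions. Near the inverse Hagedorn temperature $\bh$, the single string partition function is one loop of the thermal scalar~\cite{aw,hp}. In a weak background potential $V$,
\begin{equation}
Z=\int\frac{ds}{s}\,e^{-sm^2}\,\Tr e^{-s(-\nabla^2+V)}\ ,\qquad
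m^2\approx\frac{\bh(\beta-\bh)}{2\pi^2\apm^2}\ .
\end{equation}
Comparing with $Z=\int dM\,n(M)e^{-\beta M}$ shows that a string of mass $M=2(N/\apm)^{1/2}$ corresponds to
\begin{equation}
s=2\pi^2\apm^2M/\bh\ .
\end{equation}
The trace is a sum over closed paths $x(t)$ of duration $s$, with weight $\exp[-\int dt\,(\frac14\dot x^2+V)]$. The mass is spread uniformly in $t$.

To keep track of one component $J$ of the angular momentum, insert $e^{i\theta J}$. The thermal circle now closes only after a rotation by $\theta$. A winding string at distance $r$ from the axis has squared length $\beta^2+\theta^2r^2$, which gives $V=\theta^2r^2/4\pi^2\apm^2$~\cite{su}. Along the path,
\begin{equation}
\int_0^s dt\,V=\frac{\theta^2}{2\bh}\left(I+Mr_{\rm cm}^2\right)\ ,
\end{equation}
where $I$ is taken about the center of mass. The second term gives the trace of the rotation over the center of mass motion. We drop it, since we want a string at rest.

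The relevant angles are of order $N^{-1/2}$, so the projection onto fixed $J$ is a Gaussian integral:
\begin{equation}
\int\frac{d\theta}{2\pi}\,e^{-i\theta J-\theta^2I/2\bh}
=\left(\frac{\bh}{2\pi I}\right)^{1/2}e^{-\bh J^2/2I}\ .\label{proj}
\end{equation}
Each path thus pays the Boltzmann factor for its rotational energy. This weight is positive and does not grow with $I$, so there is no instability.\footnote{Counting multiplets of total spin $J$ amounts to applying $-\partial_J$. The extra factor $\bh J/I$ does not affect the exponents found below.}

As a check, average $e^{-\theta^2I/2\bh}$ over free loops. The product over Fourier modes gives $(x/\sinh x)^2$ with $x=\pi\apm M\theta/\bh$. This agrees with oscillator counting, which gives one power of $x/\sinh x$ for each chirality~\cite{rs,cept2}. The pole at $x=i\pi$ shows that a large angular momentum lowers the entropy of the free string by
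\begin{equation}
K=\frac{\bh J}{\apm M}\ .
\end{equation}
A typical free string has $K$ of order one.

\section{Rotating Strings with Self Interaction}

The long range forces enter through $V=\bh^2h_{\tau\tau}/4\pi^2\apm^2$. The string frame metric obeys $\nabla^2h_{\tau\tau}=16\pi G\rho$, which accounts for both the graviton and the dilaton~\cite{hp}. With a single loop the integral over $h_{\tau\tau}$ is Gaussian, and we do it exactly. It multiplies the weight of the path by
\begin{equation}
\exp\left[\frac{\bh GM^2}{s^2}\int_0^s\!\!\int_0^s\frac{dt\,dt'}{|x(t)-x(t')|}\right]\ .
\end{equation}
We normalize $g$ as in~\cite{hp} and define
\begin{equation}
g^2=\frac{\bh^2G}{\pi^2\apm^2}\ ,\qquad \ell=\frac{2}{g^2M}\ ,\qquad
T=\frac{s}{\ell^2}=\frac{\pi^2\apm^2g^4M^3}{2\bh}\sim\left(\frac{g}{g_o}\right)^4 .
\end{equation}

In units of $\ell$ the string is a Brownian loop $X_t$ with generator $\nabla^2$, duration $T$ and $X_0=X_T=0$. Let $Y_t$ be its projection on the plane of rotation, $\bar Y$ the time average of $Y_t$, and
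\begin{equation}
U=\frac1T\int_0^T\!\!\int_0^T\frac{dt\,dt'}{|X_t-X_{t'}|}\ ,\qquad
Q=\frac1T\int_0^Tdt\,|Y_t-\bar Y|^2\ .
\end{equation}
Then $\ell_\parallel^2=\ell^2Q$. We write $\langle\cdot\rangle_0$ for the average over free loops. We write $\langle\cdot\rangle$ and $P$ for the average and probability with the extra weight $e^U$. By (\ref{proj}), up to a term independent of $J$, the entropy is $-\Delta$, where
\begin{equation}
\Delta=-\ln\left\langle Q^{-1/2}e^{-a/Q}\right\rangle\ ,\qquad
a=\frac{\bh J^2}{2M\ell^2}=\frac{K^2T}{4\pi^2}\ .\label{model}
\end{equation}

Contact interactions and nonlinear gravity are smaller than the terms we have kept by $\apm/\ell^2\sim T/N^{1/2}$. For $J\lesssim J_2$ the squared velocities are also at most of this order. The model (\ref{model}) is therefore the limit $N\to\infty$ at fixed $T$ and $K$. We study it for large $T$, and write $\simeq$ when the ratio of the two sides tends to one.

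The weight $e^U$ is that of the mean field polaron, and we will use three known results. The first concerns
\begin{equation}
\sigma=\max_{\|\psi\|_2=1}\left\{\int\!\!\int\frac{\psi^2(x)\psi^2(y)}{|x-y|}-\int|\nabla\psi|^2\right\}\approx0.1085\ .
\end{equation}
The maximizer $\psi_0>0$ is radial and unique up to translation~\cite{lieb}, and the numerical value is from~\cite{miyake}. This is the wavefunction of the string star. It obeys
\begin{equation}
(-\nabla^2-V_0)\psi_0=-\mu\psi_0\ ,\qquad V_0=2\,\psi_0^2*|x|^{-1}\ ,\qquad \mu=3\sigma\ ,
\end{equation}
where the last relation is the virial theorem. We set $Q_0=\int r^2\psi_0^2$, with $r$ the distance from the axis.

The other two results are for open Brownian paths with weight $e^U$. The logarithm of the partition function is $\simeq\sigma T$~\cite{dons}. Also, for each $\delta>0$ there is a $\gamma>0$ such that, for large $T$ and with probability at least $1-e^{-\gamma T}$, the occupation measure $L=T^{-1}\int dt\,\delta_{X_t}$ is within Prohorov distance $\delta$ of a translate of $\psi_0^2$~\cite{mv}. We refer to this as localization. The appendix shows that both results also hold for loops.

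Localization says nothing about large $Q$, because a negligible part of the mass can dominate $Q$ if it is far enough away. Suppose that a fraction $f$ of the loop sits in a star, which gains entropy $\sigma Tf^3$, and the rest forms a straight folded arm. Rescale the duration to one and measure $t$ from the tip. The cheapest profile is
\begin{equation}
\zeta(t)\propto\cos2\pi\omega t\quad\hbox{for }|t|\le\tfrac12(1-f)\ ,\qquad \zeta\hbox{ constant elsewhere}\ .\label{mode}
\end{equation}
Requiring $\zeta$ to have zero mean fixes $\omega=\omega(f)$ by
\begin{equation}
\pi(1-f)\omega+\arctan(\pi f\omega)=\pi\ .\label{omega}
\end{equation}
This function increases from $\omega(0)=1$, and $\omega\simeq1/[2(1-f)]$ as $f\to1$. The profile obeys $\int\dot\zeta^2=4\pi^2\omega^2\int\zeta^2$, so its action is $\pi^2\omega^2Q/T$. Adding the entropy lost by the star leads to
\begin{equation}
\Phi(u)=\min_{0\le f<1}\left\{\sigma(1-f^3)+\pi^2\omega(f)^2u\right\}\ .
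\end{equation}
The function $\Phi$ is continuous and strictly increasing. For small $u$ the minimum is near $f=1$, and
\begin{equation}
\Phi(u)\simeq c_*u^{1/3}\ ,\qquad c_*=\tfrac32\left(\pi^2\mu^2/2\right)^{1/3}\ .\label{small}
\end{equation}

One might expect several arms, or a dumbbell of two stars, to do better. Our main technical result is that nothing does.

\begin{theorem}
Let $T\to\infty$, with $q=q(T)$ bounded below by a positive constant and $q=O(T^2)$. Then
\begin{equation}
-\ln P(Q\ge Q_0+q)\simeq T\,\Phi(q/T^2)\ .\label{tail}
\end{equation}
\end{theorem}

In particular, doubling the size of the star costs entropy of order $T^{1/3}$. A uniform dilation, as in a mean field treatment, would cost order $T$. The behavior at fixed $J$ now follows.

\begin{theorem}
Let $T\to\infty$ and $a\to\infty$, with $a=O(T^3)$. Then
\begin{equation}
\Delta\simeq\min_{q\ge0}\left\{\frac{a}{Q_0+q}+T\,\Phi(q/T^2)\right\}\ .\label{delta}
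\end{equation}
If $J/J_1$ and $J/J_2$ stay away from one, where $J_1$ and $J_2$ are given in (\ref{j1}) and (\ref{j2}), then in the ensemble at fixed $J$ the ratio $Q/(Q_0+q_*)$ tends to one in probability. Here $q_*$ is the minimizer.
\end{theorem}

To prove this, fix a small $\eta>0$. The weight $w(Q)=Q^{-1/2}e^{-a/Q}$ is at most one and increases for $Q<2a$. By localization, $Q\ge Q_0-\eta$ with probability tending to one.

If $a\le T^{1/4}$, Theorem 1 puts $\langle w\rangle$ between $\frac12w(Q_0-\eta)$ and $w(Q_0+\eta)+e^{-cT^{1/3}}$ for some $c>0$. This gives (\ref{delta}).\footnote{The limit $Q\to Q_0$ also holds for bounded $a$, including $J=0$. The Cauchy--Schwarz inequality gives $\langle Q^{-p}\rangle\le C_p\,e^{3\sigma T}$ for every $p$. H\"older's inequality with large $p$, together with localization, then shows that $Q<Q_0-\eta$ is negligible.}

If $a>T^{1/4}$, powers of $T$ do not matter. By Theorem 1 we may discard $Q>CT^2$ for large $C$. Divide the range above $Q_0+\eta$ into $O(\ln T)$ intervals with endpoint ratio $1+\eta$. On each, $a/Q$ is nearly constant and (\ref{tail}) bounds the probability. Below $Q_0+\eta$ use the monotonicity of $w$. This bounds $\langle w\rangle$ from above. Keeping only $Q\ge Q_0+q_*$, or $Q\ge Q_0-\eta$ if $q_*<\eta$, gives the matching lower bound.

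The same upper bounds show that values of $Q$ away from the minimizer have negligible weight, provided the limiting minimization problem has a unique solution. We now solve that problem in each regime.

Consider first $a\ll T^3$, where (\ref{small}) applies. With $v=q/Q_0$ we must minimize
\begin{equation}
\frac{b}{1+v}+v^{1/3}\ ,\qquad b=\frac{a}{c_*Q_0^{4/3}T^{1/3}}\ .
\end{equation}
There is always a local minimum at $v=0$. Other stationary points obey $(1+v)^2v^{-2/3}=3b$, so there is at most one other local minimum. A point $v>0$ beats $v=0$ when $b>(1+v)v^{-2/3}$. The right side is smallest at $v=2$, where it equals $3\cdot2^{-2/3}$. Hence $Q$ jumps from $Q_0$ to $3Q_0$ at
\begin{equation}
J_1=3\left(\frac{2\pi^2\mu\,Q_0^2\,\apm}{\bh^2}\right)^{1/3}g^{-4/3}\ .\label{j1}
\end{equation}

Below $J_1$ we have
\begin{equation}
\ell_\parallel^2\simeq\frac{4Q_0}{g^4M^2}\ ,\qquad \Delta\simeq\frac{\bh g^4MJ^2}{8Q_0}\ .
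\end{equation}
This is (\ref{hpsize}) together with the rigid body law, which is the leading term of~\cite{su}. The centrifugal potential felt by the star is $ar^2/TQ_0^2$, and at $J_1$ this is only of order $T^{-2/3}$. So the rotating star stops dominating while it is still almost exactly round.

For $J_1\ll J\ll J_2$ we can neglect $Q_0$ next to $q$. The minimum is $\Delta\simeq(2\mu KT)^{1/2}$, attained at $q\simeq4a/\Delta$. In the original variables,
\begin{equation}
\ell_\parallel^2\simeq\frac{\bh\,\apm^{1/2}}{2\pi\mu^{1/2}}\,\frac{J^{3/2}}{g^2N}\ ,\qquad
\Delta\simeq2\pi g^2(\mu NJ)^{1/2}\ .\label{middle}
\end{equation}
The arm holds a fraction $1-f\simeq(K/2\mu T)^{1/2}$ of the mass. Its profile is half a period of a cosine, so its squared length is $2\ell_\parallel^2/(1-f)\simeq4\apm J$, independent of $g$ and $N$. Setting $J\sim N^{1/2}$ in (\ref{middle}) gives (\ref{typical}).

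Finally let $K=kT$ with $k$ fixed, so that $a\sim T^3$. Minimizing over $q$ first gives
\begin{equation}
\Delta\simeq T\min_f\left\{\sigma(1-f^3)+k\,\omega(f)\right\}\ ,\qquad
\ell_\parallel^2\simeq\frac{\apm J}{\omega(f)}\ .\label{outer}
\end{equation}
To locate the minimum, put $y=\pi f\omega$ and $\vartheta=\pi-\arctan y$. Then (\ref{omega}) is solved by $\pi\omega=\vartheta+y$ and $f=y/(\vartheta+y)$. The $y$ derivative of the expression in braces has the sign of $k-\hat k(y)$, where
\begin{equation}
\hat k=\frac{3\pi\sigma D}{(\vartheta+y)^4}\ ,\qquad D=(1+y^2)\vartheta+y\ ,\qquad
\frac{d\ln\hat k}{dy}=\frac{2y}{1+y^2}\left(1-\frac yD-2f\right) .
\end{equation}
The last bracket starts at one and is negative for $f\ge\frac12$. For $f\le\frac12$ it is strictly decreasing, because there $f'\ge1/(4\vartheta)$ and $(y/D)'\ge-1/(4\vartheta)$. Thus $\hat k$ rises to a single maximum and then falls to zero.

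It follows that apart from $f=0$ there is at most one local minimum, and that it never approaches $f=0$. It is the global minimum for $k<k_2$, where
\begin{equation}
k_2=\sigma\max_f\frac{f^3}{\omega(f)-1}\approx0.43\,\sigma\ ,\qquad
J_2=\frac{8\pi^2k_2\,\apm}{\bh^2}\,g^4N^2\ .\label{j2}
\end{equation}
The maximum is at the positive root $y\approx2.07$ of $3D(y-\arctan y)=y^3(\vartheta+y)$, where $f\approx0.51$ and $\omega\approx1.30$. At $J_2$ the star disappears and $I$ jumps by this factor $\omega$. Above $J_2$ we have $\ell_\parallel^2\simeq\apm J$ and $\Delta\simeq\sigma T+K$. The entropy $\sigma T$ gained from gravity has been lost entirely, and what remains is the free string result of section two. This completes the derivation of (\ref{main}).

As in~\cite{hp}, we have counted the states of one string and have ignored its decay. A piece that breaks off can carry $J$ as orbital angular momentum at almost no cost in entropy. The arm is therefore at best metastable once splitting is allowed, and it may be the route by which a contracting string sheds its spin. We have not computed its lifetime. Nor do our estimates control the region $g\sim g_c$, where the Newtonian approximation fails.

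\section{Appendix: Proof of Theorem 1}

By passing to subsequences we may assume that $q/T^2$ tends to a limit $u\ge0$. We give one lower bound on the probability, and separate upper bounds for $u>0$ and $u=0$. The heat kernel of $\nabla^2$ is $p_t(x,y)$. Positive constants $C,c,\gamma$ may depend on the small parameters $\eta$ and $\delta$, but not on $T$.

\paragraph{Loops and open paths.}
Let
\[
F(z)=\ln\Big\langle\exp\Big(z\int_0^1\!\!\int_0^1\frac{dt\,dt'}{|X_t-X_{t'}|}\Big)\Big\rangle_0
\]
for a loop of unit duration. By scaling, a loop of duration $\tau$ with coefficient $\lambda$ in front of the double integral has partition function $e^{F(\lambda\tau^{3/2})}$. In particular $\langle e^U\rangle_0=e^{F(\sqrt T)}$.

A Brownian bridge is a loop plus a linear function of $t$. Expand the exponential and write each $|x|^{-1}$ as the Fourier transform of a positive function. The linear function then contributes only a phase to a positive integrand. Hence the partition function of a bridge is at most that of a loop.

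In the same way, the bridge average of $\exp(z\int_0^1dt\,|X_t-x|^{-1})$ is largest for a loop based at $x$. That average is finite, since the Coulomb problem has a bounded heat kernel. Jensen's inequality and the cyclic symmetry of the loop then show that $F$ is finite.

Let $U'$ be the part of $U$ in which both times are before $T-1$. The remainder $U-U'$ is the self energy of the last unit of time, plus its energy in the Coulomb field of a distribution of mass at most two. By the bounds just given, and the inequalities of Jensen and Cauchy--Schwarz, the conditional average of $e^{U-U'}$ is at most $C$. So for any event $\cal A$ determined by the path up to $T-1$,
\begin{equation}
p_T(0,0)\,\langle e^U;{\cal A}\rangle_0\le C\,{\mathbb E}\left[e^{U'}p_1(X_{T-1},0);{\cal A}\right] ,\label{cut}
\end{equation}
where $\mathbb E$ refers to open paths. The same holds for a loop of shorter duration $T'$, with the coefficient $1/T$ in $U$ unchanged.

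The right side of (\ref{cut}) is at most $C\,{\mathbb E}[e^U;{\cal A}]$, while ${\mathbb E}\,e^U\le\langle e^U\rangle_0$. Thus partition functions and probabilities for loops are controlled by those for open paths, up to a factor $CT^{3/2}$. The last unit of time changes $L$ by at most $1/T$. Therefore localization holds for loops, and $F(z)\simeq\sigma z^2$. Since $F$ is convex, also $F'(z)\simeq2\sigma z$. For $f$ bounded away from zero this gives, uniformly as $f\to1$,
\begin{equation}
F(\sqrt T)-F(f^{3/2}\sqrt T)\simeq\sigma T(1-f^3)\ .\label{loss}
\end{equation}

\paragraph{Lower bound.}
Take $f$ bounded away from zero, and set $T'=fT$ and $\tau=T-T'\ge1$. Keep only paths with $|X_{T'}|\le1$. In $U$ keep only the pairs of times before $T'-1$, which can only lower the weight. We have
\[
\int_{|y|\le1}dy\,p_1(x,y)\ge c\,p_1(x,0)\ ,\qquad p_\tau(y,0)\ge c\,\tau^{-3/2}\quad(|y|\le1)\ .
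\]
By (\ref{cut}), the path up to $T'-1$ then has at least the weight that it has in an interacting loop of duration $T'$, up to a power of $T$. That loop is our model with $T$ replaced by $f^3T$ and lengths multiplied by $1/f$. Its partition function is $e^{F(f^{3/2}\sqrt T)}$. By localization, the planar variance of its occupation measure exceeds $(Q_0-\eta)/f^2$ with probability tending to one. We restrict to this event.

After $T'$ the path is a straight segment back to the origin plus an independent free loop $B$ of duration $\tau$. Extend $B$ by zero and write $X=X^c+B$. Then $Q(X^c)\ge Q_0-2\eta$. Since $Q$ is a quadratic form,
\[
Q(X^c+B)+Q(X^c-B)=2Q(X^c)+2Q(B)\ .
\]
The law of $B$ is symmetric, so given $Q(B)$ we have $Q(X)\ge Q(X^c)+Q(B)$ with probability at least one half.

Finally, $Q(B)$ is a positive quadratic form in Gaussian variables. Keep only its largest eigenvalue, and bound that from below with the trial function (\ref{mode}), shifted to vanish on the star. This gives $Q(B)\ge Tn^2/2\pi^2\omega^2$ with $n$ a standard normal variable. Altogether,
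\begin{equation}
P(Q\ge Q_0-2\eta+q)\ge T^{-C}\exp\left[F(f^{3/2}\sqrt T)-F(\sqrt T)-\frac{\pi^2\omega(f)^2q}{T}\right] .
\end{equation}
Now use (\ref{loss}), optimize over $f$, and let $\eta\to0$. A minimum at $f=0$ is reached by continuity. This is the required lower bound.

\paragraph{Upper bound for $u>0$.}
Let $x(t)=X_{tT}/T$ for $0\le t\le1$. For a continuous loop $\zeta$, let $f_i$ be the atoms of its occupation measure, that is, the fractions of time it spends at single points. We claim that
\begin{equation}
\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\ln\left\langle e^U;\|x-\zeta\|_\infty\le\epsilon\right\rangle_0
\le\sigma\sum_if_i^3-\frac14\int_0^1\dot\zeta^2\ .\label{local}
\end{equation}

Fix $\delta\ge\epsilon$. Divide the time into $n$ equal blocks, on each of which $\zeta$ varies by at most $\delta$, and let $\zeta_j=\zeta(j/n)$. Write $U=\sum U_{jl}$ as a sum over pairs of blocks. Call $j$ and $l$ close if $|\zeta_j-\zeta_l|\le5\delta$, and let $n_j$ be the number of blocks close to $j$.

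Blocks that are not close are at distance at least $\delta T$, so together they contribute at most $1/\delta$ to $U$. For close blocks we use $2U_{jl}\le U_{jj}+U_{ll}$, which holds because the Coulomb kernel is positive definite. Thus
\[
U\le\frac1\delta+\sum_jn_jU_{jj}\ .
\]
Now impose $|x-\zeta|\le\epsilon$ only at the ends of the blocks, and condition on the positions there. The blocks become independent bridges. Block $j$ contributes at most $\exp F(n_jn^{-3/2}\sqrt T)$. Including the Gaussian probability of the endpoints, the left side of (\ref{local}) is at most
\[
\frac{\sigma}{n^3}\sum_jn_j^2-\frac n4\sum_j|\zeta_j-\zeta_{j-1}|^2\ .
\]
As $n\to\infty$ the second term tends to $\frac14\int\dot\zeta^2$, which may be infinite. The first is at most $\sigma\int dt\,|\{t':|\zeta(t')-\zeta(t)|\le7\delta\}|^2$, which tends to $\sigma\sum f_i^3$ as $\delta\to0$. This proves (\ref{local}).

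Next we show that one star is optimal. With $f=(\sum f_i^3)^{1/3}$ and $\zeta$ nonconstant,
\begin{equation}
\int_0^1\dot\zeta^2\ge4\pi^2\omega(f)^2\int_0^1|\zeta-\bar\zeta|^2\ .\label{wirt}
\end{equation}
Taking a component of $\zeta$ can only merge atoms, and $\omega$ is increasing. So it is enough to treat scalar $\zeta$. By continuity of $\omega$ it is also enough to keep finitely many atoms.

Symmetric decreasing rearrangement on the circle preserves the occupation measure and does not increase $\int\dot\zeta^2$. We may therefore work on half the circle, with $\zeta$ monotone and constant on intervals of length $f_i/2$. Collapse these intervals to points. The ratio of the two integrals in (\ref{wirt}) is then at least $\nu^2$, the first nonzero eigenvalue of a string with free ends, length $\frac12(1-\sum f_i)$, unit density, and point masses $f_i/2$.

Write the eigenfunction as $\varrho\cos\vartheta$ and its derivative as $-\nu\varrho\sin\vartheta$. The eigenfunction has one node, so $\vartheta$ runs from $0$ to $\pi$. Between masses $\dot\vartheta=\nu$. At a mass, $\tan\vartheta$ increases by $y_i=\nu f_i/2$ and $\vartheta$ stays in the same quadrant, so $\vartheta$ increases by at most $\arctan y_i$. Therefore
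\begin{equation}
\frac\nu2\ge\pi+\sum_i\Lambda(y_i)\ ,\qquad
\Lambda(y)=y-\arctan y=y^3\int_0^1\frac{t^2\,dt}{1+y^2t^2}\ .
\end{equation}
Since $\Lambda(y)/y^3$ is decreasing, $\sum\Lambda(y_i)\ge\Lambda(\nu f/2)$. Comparison with (\ref{omega}) gives $\nu\ge2\pi\omega(f)$, which proves (\ref{wirt}).

To finish, the Cauchy--Schwarz inequality and the exponential tightness of Wiener measure let us restrict $x$ to a compact set. The error is $e^{-CT}$ with $C$ as large as we like. Cover the part of this set with planar variance at least $u-\eta$ by finitely many balls, and apply (\ref{local}) and (\ref{wirt}) to each. Dividing by $e^{F(\sqrt T)}$ and letting $\eta\to0$ gives $\limsup T^{-1}\ln P(Q\ge Q_0+q)\le-\Phi(u)$.

\paragraph{Upper bound for $u=0$.}
The exponent we want is now $c_*(Tq)^{1/3}=o(T)$. The previous argument is too crude for this, but we may discard any event of probability $e^{-\gamma T}$, and any power of $T$. In particular we may assume $|X_t|\le T^2$. The idea is to restore the gravitational potential as a random field, show that it is close to $V_0$, and estimate the arm in that fixed potential.

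Replace $|x|^{-1}$ by its convolution $v_\epsilon$ with a narrow Gaussian. At fixed $T$ the resulting measure converges in total variation as $\epsilon\to0$. So we can choose $\epsilon(T)\to0$ with error at most $e^{-T}$. Let $\phi$ be a centered Gaussian field with covariance $2v_\epsilon/T$. Then $e^U$ is the average of $\exp\int dt\,\phi(X_t)$, and this defines a joint law for $X$ and $\phi$. Given $X$,
\[
\phi=2v_\epsilon*L+\xi\ ,
\]
where $\xi$ is an independent copy of the original field.

Let $\cal B$ be the ball of radius $3T^2$. Call $\phi$ good at $x_0$ if
\begin{equation}
\left|\int\big(\phi(x)-V_0(x-x_0)\big)\psi^2\right|\le\delta\int\left(\psi^2+|\nabla\psi|^2\right)\label{good}
\end{equation}
for all $\psi$ supported in ${\cal B}+x_0$. We claim that, except with probability $e^{-\gamma T}$, $\phi$ is good at all $x_0$ in some ball of radius $c$, and $X\subset{\cal B}+x_0$ for these $x_0$.

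For the mean of $\phi$, split $|x|^{-1}$ into a part with small $L^2$ norm and a bounded Lipschitz part. The first part stays small in $L^2$ after convolution with any probability measure, so it is controlled by the Sobolev inequality. The second is controlled uniformly by localization. Small shifts of $x_0$ are harmless since $V_0$ is Lipschitz.

For the noise, put $\Xi=(1-\nabla^2)^{-1}\xi$. Then $\int\xi\psi^2=\int(\Xi\psi^2+2\psi\nabla\Xi\cdot\nabla\psi)$, so it suffices that $\Xi$ and $\nabla\Xi$ be uniformly small. The spectral densities of $\sqrt T\,\Xi$ and $\sqrt T\,\nabla\Xi$ are at most $C/[k^2(1+k^2)]$. This remains integrable after multiplication by $|k|^{1/2}$, so these fields have bounded expected supremum on a unit cube, uniformly in $\epsilon$. By Borell's inequality, $|\Xi|+|\nabla\Xi|$ exceeds $\delta/2$ on a given cube with probability at most $e^{-cT}$. There are only $O(T^6)$ cubes, and the claim follows.

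Now integrate over $x_0$, and use translation invariance to trade this for an integral over the base point of the loop. The result is a trace for $H=-\nabla^2-\phi$ on $\cal B$, with Dirichlet conditions. The average of $\Tr e^{-TH}$ over the original field is at most $|{\cal B}|\,p_T(0,0)\langle e^U\rangle_0$. Hence
\begin{equation}
P(Q\ge Q_0+q)\le Ce^{-\gamma T}+CT^6\sup_{\phi\ {\rm good\ at}\ 0}P^\phi(Q\ge Q_0+q)\ ,\label{quench}
\end{equation}
where $P^\phi$ is the normalized loop measure of $\Tr e^{-TH}$.

Fix a small $\eta$, and introduce a truncated centrifugal potential,
\begin{equation}
\mu'=(1-\eta)\mu\ ,\qquad W=\frac{\mu'}{R^2}\min(r^2,R^2)\ ,\qquad H_R=H-W\ .
\end{equation}
Let $\lambda$ and $\psi$ be the lowest eigenvalue and normalized eigenfunction of $H_R$. We need three facts, valid for all good $\phi$ when $\delta$ is small and $R$ and $T$ are large. In their proofs $o(1)$ refers to this limit at fixed $\eta$.

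The first is a spectral gap. Let $\gamma_1$ be the smaller of $\eta\mu$ and the gap of $-\nabla^2-V_0$. Use a smooth partition of unity at radius $R^{1/2}$. Inside, $W=o(1)$. Outside, $V_0=o(1)$ and $W\le\mu'$. The IMS localization formula and (\ref{good}) then give
\[
H_R\ge-\mu+\gamma_1-\gamma_1|\psi_0\rangle\langle\psi_0|-o(1)\ .
\]
The trial state $\psi_0$, cut off to $\cal B$, gives $\lambda\le-\mu+o(1)$. So $\lambda=-\mu+o(1)$, the next eigenvalue is higher by at least $\gamma_1/2$, and $\|\psi-\psi_0\|_2=o(1)$.

The second is a tunneling estimate of Agmon type~\cite{agmon}. Let $A(r)=\int_0^r(\mu'-W)^{1/2}$, so that $A(R)=\frac\pi4\sqrt{\mu'}R$. For $\tilde\psi=e^A\psi$ the eigenvalue equation gives $\langle\tilde\psi,(H_R-\lambda)\tilde\psi\rangle=\int|\nabla A|^2\tilde\psi^2$, that is, $\langle\tilde\psi,(H-\lambda-\mu')\tilde\psi\rangle=0$. With (\ref{good}) this implies $\frac12\eta\mu\int\tilde\psi^2\le\int V_0\tilde\psi^2$. Outside a fixed ball $V_0\le\frac14\eta\mu$, and inside it $A$ is bounded. Therefore
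\begin{equation}
\int e^{2A}\psi^2\le C\ .\label{agm}
\end{equation}

The third is a lower bound on the partition function. By concavity $A\ge\frac\pi4\sqrt{\mu'}\min(r,R)$. Then (\ref{agm}) and $\psi\to\psi_0$ give $\int\min(r^2,R^2)\psi^2\le Q_0+\eta$. Using $\psi$ as a trial state for $H$,
\begin{equation}
\Tr e^{-TH}\ge\exp\left[-T\lambda-\mu'T(Q_0+\eta)/R^2\right] .\label{denom}
\end{equation}

We now sort the loops by how far they reach. Let $R(X)$ be the least integer such that the loop spends time at most $T^{-5}$ in the region $r>R(X)$. We have $TQ\le\int r^2dt$ and $r\le3T^2$. So if $R\ge R(X)$ and $Q\ge Q_0+q$,
\[
\int W\,dt\ge\mu'T(Q_0+q-\eta)/R^2\ .
\]
If $R=R(X)$, the loop also spends more than $T^{-5}$ in $r>R-1$. Markov's inequality and the cyclicity of the trace give
\[
P^\phi\big(Q\ge Q_0+q,\ R(X)=R\big)\le T^6\,e^{-\mu'T(Q_0+q-\eta)/R^2}\,
\frac{\Tr\big(1_{r>R-1}\,e^{-TH_R}\big)}{\Tr e^{-TH}}\ .
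\]
By (\ref{agm}), the ground state contributes at most $Ce^{-T\lambda-2A(R)}$ to the numerator. By the gap, and $\Tr e^{-H_R}\le C|{\cal B}|$, the other states contribute at most $CT^6e^{-T\lambda-\gamma T}$. Using (\ref{denom}), the probability is at most
\begin{equation}
T^C\exp\left[-\frac{\mu'T(q-2\eta)}{R^2}-\frac\pi2\sqrt{\mu'}\,R\right]+T^Ce^{-\gamma T}\ .\label{last}
\end{equation}

We use (\ref{last}) for $R>R_1=\lceil\eta(Tq)^{1/3}\rceil$. For the loops with $R(X)\le R_1$ we take $R=R_1$ and omit the factor $1_{r>R-1}$. This bounds their probability by $T^C\exp[-\mu'T(q-2\eta)/R_1^2]$, which is negligible for small $\eta$.

There are $O(T^2)$ values of $R$ to sum over, and
\begin{equation}
\min_R\left\{\frac{\mu'T(q-2\eta)}{R^2}+\frac\pi2\sqrt{\mu'}\,R\right\}
=\frac32\left(\frac{\pi^2\mu'^2\,T(q-2\eta)}{2}\right)^{1/3} .
\end{equation}
Inserting this in (\ref{quench}) and letting $\eta\to0$ gives the exponent $c_*(Tq)^{1/3}$. By (\ref{small}) this matches the lower bound, and Theorem 1 is proved.

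\end{document}
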